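\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Aut}{\mathfrak{A}}
\newcommand{\sriq}{$\mathcal{SRIQ}$}
\newcommand{\hsriq}{Horn-$\mathcal{SRIQ}$}
\newcommand{\hshiq}{Horn-$\mathcal{SHIQ}$}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\lk}{\mathsf{link}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Lp}{\mathsf{loop}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cn}[1]{\mathit{#1}}

\begin{document}

\title{A Complete Acyclicity Notion for Query Answering over \hsriq{} Ontologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
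\institute{}
\maketitle

\begin{abstract}
Acyclicity notions are sufficient conditions under which conjunctive queries over an ontology can be answered on a finite materialisation. For \hsriq{}, we give a decidable condition that is also necessary. It holds exactly if every consistent ABox has a finite universal model, and exactly if the TBox can be rewritten into weakly acyclic rules. Checking it is 2\Exp-complete, and \Exp-complete for \hshiq{}, so it is no harder than standard reasoning. If some concept names are hidden from queries, finite materialisability remains decidable and becomes exactly one exponential harder. Finally, we show that it is decidable whether a \sriq{} TBox with disjunctions has a finite universal model set for every ABox.
\end{abstract}

\section{Introduction}

A convenient way to answer conjunctive queries (CQs) over a Horn ontology is to compute its consequences once, with the chase, and to evaluate all queries on the result. This requires the chase to terminate. Increasingly general \emph{acyclicity notions} guarantee that it does so on all data, among them weak acyclicity \cite{FKMP} and model-faithful acyclicity \cite{MFA}. Carral, Feier and Hitzler \cite{CFH} went further for the description logic (DL) \hsriq{} with their notions $\mathrm{RCA}_n$, which exploit the restricted chase. Later notions address general rules with disjunction or equality \cite{CDK,CU,GC}. All of these conditions are only sufficient. When they reject a TBox, we do not learn whether a better notion, another chase, or another translation into rules would have succeeded.

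Our main contribution settles this question for \hsriq{}. We define \emph{fold acyclicity}, a decidable condition that holds if and only if, for every consistent ABox, \emph{some} finite structure gives the right answers to all CQs. No correct acyclicity notion can therefore accept more \hsriq{} TBoxes. Moreover, every fold-acyclic TBox can be compiled into weakly acyclic rules, which materialise an ABox in polynomial time with constantly many new elements per individual (Theorem~\ref{thm:complete}). We allow the signature of the data to be restricted, and concept names to be hidden from queries. The latter matters because the names introduced by normalisation can destroy finite universal models. The decision problem is complete for the following classes (Theorem~\ref{thm:complexity}).
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
 & all names visible & hidden concept names\\ \hline
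\hshiq & \Exp & 2\Exp\\
\hsriq & 2\Exp & 3\Exp
\end{tabular}
\end{center}
The left column is the complexity of termination of the core chase on all ABoxes, as the core chase finds a finite universal model whenever there is one \cite{DNR}. We also prove decidability without the Horn restriction (Theorem~\ref{thm:disj}).

For arbitrary rules, termination of the core chase on all databases is undecidable \cite{GO}, and it remains so in some classes with decidable query answering \cite{LM}. The closest positive result is due to Hernich \cite{Her}, who decides whether a given database has a finite universal model under guarded rules. Termination on all databases is decidable for the core chase of single-head linear rules \cite{LMTU}, the Skolem chase of guarded rules \cite{CGP}, and the restricted chase of single-head guarded or sticky rules \cite{GMP}. These classes include neither transitivity nor equality. For a given OWL~2~QL knowledge base, Arenas et al.\ \cite{ABCR} characterise finite representability over a signature by homomorphisms of the canonical model into a finite part of itself. We start from the same characterisation.

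The difficulty is that role chains allow an existential restriction to be satisfied by an element arbitrarily far away, even below another individual, and that this element has restrictions of its own. We first show that a counterexample can always be turned into a tree-shaped ABox. We then summarise each infinite anonymous tree by a finite table, which records what a finite part of the tree can offer to the rest of the model in exchange for what it needs.

Section~\ref{sec:pre} fixes notation, Section~\ref{sec:can} constructs canonical models, and Section~\ref{sec:fold} gives the reduction to trees. Section~\ref{sec:fa} defines fold acyclicity and proves it complete. Sections~\ref{sec:cx} and~\ref{sec:disj} treat complexity and disjunction, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\subsubsection{Description Logics}
A \emph{role} is a role name or its inverse. Concept names include $\top$ and $\bot$. A \hsriq{} \emph{TBox} $\T$ is a finite set of axioms
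\begin{gather*}
A_1\sqcap\dots\sqcap A_n\sqsubseteq B,\qquad A\sqsubseteq\forall R.B,\qquad A\sqsubseteq\exists R.B,\\
A\sqsubseteq{\leq}1\,R.B,\qquad R_1\circ\dots\circ R_n\sqsubseteq R,
\end{gather*}
where the role inclusions are regular and roles in number restrictions are simple \cite{HKS}. This includes the normal form of \cite{CFH}. In \hshiq{}, role inclusions have the form $S\sqsubseteq R$ or $R\circ R\sqsubseteq R$. An \emph{ABox} $\A$ is a finite non-empty set of facts $A(a)$ and $R(a,b)$ over the names of $\T$. It is \emph{consistent} if $\langle\T,\A\rangle$ has a model. We make no unique name assumption.

In an interpretation, $\tp(x)$ is the set of concept names that hold at $x$, and $\lk(x,y)$ is the set of roles that hold from $x$ to $y$. If $\lk(x,y)\neq\emptyset$, then $y$ is a \emph{neighbour} of $x$; possibly $y=x$. A \emph{$\Gamma$-homomorphism} preserves the individuals and the names in $\Gamma$. A model is \emph{universal} if it has a homomorphism to every model.

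\subsubsection{Materialisations}
A \emph{setting} $(\T,\Sigma,\Gamma)$ consists of a TBox and two sets of its names, such that $\top\in\Sigma$ and $\Gamma$ contains all role names. ABoxes range over $\Sigma$ and queries over $\Gamma$. We call $\Gamma$ \emph{full} if it contains all names of $\T$. Queries are Boolean CQs, which may use equality and the individuals of the ABox.

\begin{definition}
A \emph{materialisation} of a consistent ABox $\A$ is a finite interpretation that satisfies exactly the $\Gamma$-queries entailed by $\langle\T,\A\rangle$. A setting is \emph{materialisable} if every consistent $\Sigma$-ABox has a materialisation.

A \emph{rewriting} of a setting is a finite set $\mathcal{P}$ of tuple- and equality-generating dependencies, over a signature that includes a fresh copy $\hat\Gamma$ of $\Gamma$, with the following property. For every $\Sigma$-ABox $\A$, the set $\mathcal{P}\cup\A$ entails $\exists x\,\bot(x)$ iff $\A$ is inconsistent, and otherwise it entails the $\hat\Gamma$-copy of a $\Gamma$-query iff $\langle\T,\A\rangle$ entails that query.
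\end{definition}

\begin{example}
Let $\T=\{A\sqsubseteq\exists R.A,\ A\sqsubseteq\exists S.B,\ B\sqsubseteq A,\ S\sqsubseteq R,\ S^-\sqsubseteq S\}$. The restricted chase of \cite{CFH} applies existential axioms in parallel and builds an infinite $R$-path from $A(a)$. Hence $\T$ is not $\mathrm{RCA}_n$ for any $n$. Yet a finite universal model is obtained by attaching an $S$-path of two $B$-elements to each individual in $A$.
\end{example}

\begin{example}
Normalising $\{A\sqsubseteq\exists R.\exists R.\exists R.A,\ R^-\sqsubseteq R\}$ gives $A\sqsubseteq\exists R.B$, $B\sqsubseteq\exists R.C$ and $C\sqsubseteq\exists R.A$. The ABox $\{A(a)\}$ now generates an infinite path labelled $A,B,C,A,\dots$ and has no finite universal model. For $\Gamma=\{A,R\}$, the first four elements of the path form a materialisation.
\end{example}

\subsubsection{Role Automata}
Let $W^+$ be the least extension of an interpretation $W$ that satisfies the role inclusions. For each role $R$ one can construct a finite automaton $\Aut_R$ such that $R$ holds from $x$ to $y$ in $W^+$ iff $\Aut_R$ accepts the label of some path from $x$ to $y$ in $W$ \cite{HKS}. For simple $R$, it accepts only words of length one. Let $N$ be the total size of $\T$ and these automata. It is at most exponential in $|\T|$, and polynomial for \hshiq{}.

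We obtain $\T'$ from $\T$ by the usual elimination of role chains. Delete the role inclusions with $n\geq2$. For each axiom $A\sqsubseteq\forall R.B$, take fresh concept names $X_q$ for the states of $\Aut_R$. Replace the axiom by $A\sqsubseteq X_q$ for the initial state, $X_q\sqsubseteq\forall S.X_{q'}$ for each transition $(q,S,q')$, and $X_q\sqsubseteq B$ for each final state.

If $W\models\T'$, then $W^+\models\T$. Conversely, a model $M$ of $\T$ expands to a model $M^\circ$ of $\T'$, in which $X_q$ holds at the ends of the paths that start in $A$ and lead $\Aut_R$ to $q$. Homomorphisms between models of $\T$ are also homomorphisms between their expansions.

\section{Canonical Models}\label{sec:can}

We build universal models from maximal successor types, as in \cite{JLMS}. Sets of concept names and sets of roles are read as conjunctions.

A \emph{type} is a set $\tau$ of concept names that is satisfiable with respect to $\T'$ and contains every $B$ with $\T'\models\tau\sqsubseteq B$. A set of roles is \emph{pure} if it consists of the super-roles of one non-simple role, or of the super-roles of a non-empty set of simple roles. A pure set that contains a simple role is of the second kind. A \emph{successor} of $\tau$ is a componentwise maximal pair $(\rho,\sigma)$ such that $\rho$ is pure and $\T'\models\tau\sqsubseteq\exists\rho.\sigma$. By maximality, $\sigma$ is a type. For each axiom $A\sqsubseteq\exists R.B$ with $A\in\tau$, fix a successor with $R\in\rho$ and $B\in\sigma$, and let $\suc(\tau)$ be the set of these. An element $y$ \emph{realises} $(\rho,\sigma)$ at $x$ if $\rho\subseteq\lk(x,y)$ and $\sigma\subseteq\tp(y)$.

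\begin{definition}
A \emph{frame} is a finite interpretation $F$ such that
\begin{enumerate}
\item[(F1)] $\tp(a)$ is a type for every element $a$;
\item[(F2)] $F$ satisfies all axioms of $\T'$ other than the existential ones;
\item[(F3)] if $A\sqsubseteq{\leq}1\,R.B$ is an axiom with $A\in\tp(a)$, $R\in\lk(a,b)$ and $B\in\tp(b)$, then $b$ realises at $a$ every $(\rho,\sigma)\in\suc(\tp(a))$ with $R\in\rho$ and $B\in\sigma$.
\end{enumerate}
The \emph{completion} $F^*$ is built level by level. An element $x$ receives a child with link $\rho$ and type $\sigma$ for each $(\rho,\sigma)\in\suc(\tp(x))$ that is not already realised at $x$, by an element of $F$ if $x\in F$, and by the parent of $x$ otherwise.
\end{definition}

\begin{lemma}\label{lem:frame}
For every frame $F$, we have $F^*\models\T'$, and every homomorphism from $F$ to a model of $\T'$ extends to $F^*$.
\end{lemma}
\begin{proof}
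Homomorphisms extend level by level because successors are entailed. Existential axioms, conjunctions and role inclusions hold by construction. Universal restrictions hold from parent to child by maximality, and from child to parent because types are closed under entailment.

Consider an axiom $A\sqsubseteq{\leq}1\,R.B$ and an element $x$ in $A$ with two $R$-neighbours in $B$. By (F2), one of them is a child, created for a pair $(\rho',\sigma')$. Suppose the other is a child too. Then the union of the two pairs is pure and entailed, so the pairs coincide by maximality, a contradiction. If $x$ and the other neighbour are in $F$, then (F3) prevents the creation of the child. So the other neighbour is the parent of $x$. Let $\tau$ be its type and $(\rho,\sigma)$ the pair for which $x$ was created. In any model, a $(\rho',\sigma')$-neighbour of a $(\rho,\sigma)$-neighbour of a $\tau$-element is that element itself. Thus $\sigma'\subseteq\tau$, and $(\rho')^-\subseteq\rho$ by maximality. The parent realises $(\rho',\sigma')$, and again the child is not created. \qed
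\end{proof}

A \emph{local rule} is a Datalog rule entailed by $\T'$ of one of two shapes. Either it has one variable and only concept atoms. Or it has two variables, all its role atoms join these two variables, and its body has at least one role atom. Let $F_\A$ be the result of exhaustively applying to $\A$ the local rules and the identifications required by the number restrictions.

\begin{lemma}\label{lem:can}
If $\bot$ is derived in $F_\A$, then $\A$ is inconsistent. Otherwise $F_\A$ is a frame, and $\C_\A=(F_\A^*)^+$, without the names $X_q$, is a universal model of $\langle\T,\A\rangle$.
\end{lemma}
\begin{proof}
All steps are sound, so $F_\A$ maps to $M^\circ$ for every model $M$ of $\langle\T,\A\rangle$. This gives the first claim. If $\bot$ is not derived, then (F1)--(F3) are enforced by local rules and identifications. Lemma~\ref{lem:frame} shows that $\C_\A$ is a model and that $F_\A^*$ maps to $M^\circ$. The same map is a homomorphism on $\C_\A$, since $M$ satisfies the role inclusions. \qed
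\end{proof}

Note also that every frame is closed under the local rules, since $F^*\models\T'$ and completion adds no facts among the elements of $F$.

\section{Folding the Canonical Model}\label{sec:fold}

Let $D_\tau$ be the completion of the frame with one element, of type $\tau$, and no role facts. An element $a$ of $F_\A$ is \emph{folded} if some $\Gamma$-homomorphism from $D_{\tp(a)}$ to $\C_\A$ maps the root to $a$ and has a finite image. A subset $Z$ of a model is \emph{closed} if it contains the individuals and, for each axiom $A\sqsubseteq\exists R.B$, every element of $Z$ in $A$ has an $R$-neighbour in $Z$ that is in $B$. A closed set induces a model, because all other axioms are universal sentences.

\begin{lemma}\label{lem:fold}
For a consistent ABox $\A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\A$ has a materialisation;
\item[(b)] $\C_\A$ has a $\Gamma$-endomorphism with a finite image;
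\item[(c)] every element of $F_\A$ is folded.
\end{enumerate}
If $\Gamma$ is full, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\C_\A$ has a finite closed set;
\item[(e)] $\langle\T,\A\rangle$ has a finite universal model.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a materialisation. Read as a query, $U$ is entailed, so it maps to $\C_\A$. Every finite part of $\C_\A$ maps to $U$ for the same reason, and so does $\C_\A$ itself by K\"onig's lemma. Composition gives (b). Conversely, the image in (b) induces a materialisation.

For (b)$\Rightarrow$(c), map $D_{\tp(a)}$ to $\C_\A$ by Lemma~\ref{lem:frame} and compose. For the converse, the tree below $a$ in $F_\A^*$ is a subtree of $D_{\tp(a)}$. Hence the maps from (c) combine into a $\Gamma$-homomorphism $F_\A^*\to\C_\A$ with a finite image. It preserves all roles, so it also preserves the facts added by role inclusions.

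Now let $\Gamma$ be full and let $f$ be as in (b). Some power $g$ of $f$ is idempotent. If $g(x)=x$ and $y$ witnesses an existential axiom at $x$, then so does $g(y)$. Thus the image of $g$ is closed. Finally, (d)$\Rightarrow$(e)$\Rightarrow$(a) is immediate. \qed
\end{proof}

Condition (b) may be tested on any universal model, as all of them are homomorphically equivalent. Condition (c) lets us unravel ABoxes, in the manner of Lutz and Wolter \cite{LW}. Let $k$ be the number of concept names of $\T'$. A \emph{tree frame} is a frame whose neighbour relation is a loop-free tree of degree at most $k+1$.

\begin{lemma}\label{lem:tree}
If a setting is not materialisable, then some consistent $\Sigma$-ABox $\A'$ has no materialisation and $F_{\A'}$ is a tree frame.
\end{lemma}
\begin{proof}
Let $a$ be an element of $F_\A$ that is not folded. After renaming individuals, we may assume that no identification occurs in the computation of $F_\A$. For each individual $b$, let $E(b)$ be the set of neighbours used in the first derivations of the concept facts at $b$. Then $|E(b)|\leq k$.

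Consider the tree of sequences $a_0\dots a_n$ with $a_0=a$, $a_{i+1}\in E(a_i)$ and $a_{i+1}\neq a_{i-1}$. Let $\pi$ map a sequence to its last entry. It is injective on the neighbours of each node $u$, and their images cover $E(\pi(u))$. Copy the assertions of $\A$ along $\pi$ to the nodes and edges of the tree, and assert $\top$ everywhere. By induction on the derivation, local rules derive each fact of $F_\A$ at every node or edge above it. Hence there is a finite subtree, with ABox $\A'$, in which the root receives all of $\tp(a)$.

Label this subtree with the full types and links from $F_\A$. By the injectivity of $\pi$ on neighbours, the result is a frame that contains $\A'$. Thus $\A'$ is consistent, $F_{\A'}$ is a tree frame, and its root has type exactly $\tp(a)$. By Lemma~\ref{lem:frame}, $\pi$ extends to a map $\C_{\A'}\to\C_\A$ that preserves all names. If the root were folded, then composing with this map would show that $a$ is folded. \qed
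\end{proof}

\section{Fold Acyclicity}\label{sec:fa}

Conditions (c) and (d) of Lemma~\ref{lem:fold} both ask for finitely many elements that meet one another's demands along regular paths. We treat them together.

\begin{definition}
A \emph{task system} has a finite set of \emph{tasks}, including a start task $t_0$, and a finite set $Q$ of states. Its transitions $(q,\lambda,q')$ are labelled with non-empty sets of roles. Some states $q$ are \emph{final} and carry a task $t(q)$. Each task $t$ and type $\tau$ have a set of \emph{demands} $\dem(t,\tau)\subseteq Q$.

A \emph{walk} in $F^*$ is a sequence of steps $(x,q)\to(x',q')$, each using a transition $(q,\lambda,q')$ with $\lambda\subseteq\lk(x,x')$. A set $Z$ of element--task pairs \emph{serves} $(x,q)$ if a walk leads from $(x,q)$ to some $(y,q')$ with $q'$ final and $(y,t(q'))\in Z$. It is a \emph{solution on $F$} if it contains $(a,t_0)$ for all $a\in F$, and serves $(x,q)$ whenever $(x,t)\in Z$ and $q\in\dem(t,\tp(x))$.
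\end{definition}

A \emph{branch} is a triple $\kappa=(\tau,\rho,\sigma)$ with $(\rho,\sigma)\in\suc(\tau)$. Its \emph{cone} is the subtree of a completion that starts at a child created for $(\rho,\sigma)$ by an element $p$ of type $\tau$. We say that $\kappa$ is \emph{attached} to $p$; the element $p$ is not part of the cone. The cone depends only on $\kappa$. We write $\ch(\kappa)$ for the set of branches attached to its root.

We use two task systems. Both have a non-final state $\dagger$ without transitions.

In $\Sy_{\mathrm{mod}}$, the tasks are the concept names of $\T$, and $t_0=\top$. Each axiom $A\sqsubseteq\exists R.B$ has a copy of $\Aut_R$ whose final states carry $B$. If $C\in\tau$, then $\dem(C,\tau)$ consists of the initial states for the axioms with $A\in\tau$. Otherwise it is $\{\dagger\}$.

In $\Sy_\Gamma$, the tasks are $t_0$ and the branches. Each branch $\kappa=(\tau,\rho,\sigma)$ has an automaton whose final states carry $\kappa$. It is a copy of $\Aut_R$ if $\rho$ is generated by a non-simple role $R$, and a single transition labelled $\rho$ otherwise. The set $\dem(t_0,\tau)$ consists of the initial states for the branches with first component $\tau$. If $\sigma\cap\Gamma\subseteq\tau'$, then $\dem(\kappa,\tau')$ consists of the initial states for $\ch(\kappa)$. Otherwise it is $\{\dagger\}$.

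\begin{lemma}\label{lem:task}
A consistent ABox $\A$ has a materialisation iff $\Sy_\Gamma$ has a finite solution on $F_\A$. If $\Gamma$ is full, the same holds for $\Sy_{\mathrm{mod}}$.
\end{lemma}
\begin{proof}
By purity, the automaton of $(\tau,\rho,\sigma)$ has an accepting walk from $x$ to $y$ in $F_\A^*$ iff all roles of $\rho$ hold from $x$ to $y$ in $\C_\A$. Given the maps of Lemma~\ref{lem:fold}(c), pair each $a\in F_\A$ with $t_0$, and the image of each non-root node with the branch that created this node. This is a finite solution. Conversely, a finite solution yields such maps top-down.

For $\Sy_{\mathrm{mod}}$, the elements of a solution form a closed set. Conversely, pairing each element of a closed set with all its concept names from $\T$ gives a solution. \qed
\end{proof}

\subsubsection{Summarising Cones}
Fix a task system, and let $m$ be the sum of $N$ and the numbers of its tasks and states. The following summaries resemble those used for pushdown games \cite{Wal}. Let $\kappa=(\tau,\rho,\sigma)$ be attached to $p$, and let $x$ be the root of its cone. We give $x$ depth $1$.

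Let $\Lp_\kappa$ be the set of pairs $(q,q')$ such that some walk leaves $(p,q)$ into the cone and first returns to $p$ in state $q'$. For $P\subseteq Q$, let $\pre_\rho(P)$ be the set of states with a transition into $P$ whose label is contained in $\rho$. Let $\cl_\kappa(P)$ be the set of states from which $P$ is reachable by zero or more pairs from the relations $\Lp_{\kappa'}$ with $\kappa'\in\ch(\kappa)$. Cutting walks at their visits to $x$ shows that the relations $\Lp_\kappa$ are the least solution of
\[
(q,q')\in\Lp_\kappa\iff q\in\pre_\rho(\cl_\kappa(\pre_{\rho^-}(\{q'\}))).
\]
Iteration reaches this solution after $e\leq2^{\poly(m)}$ rounds, so every loop has a witness of depth at most $e$.

Let $I\subseteq Q$, and let $Z$ be a set of element--task pairs in the cone. A pair $(y,q)$ in the cone is \emph{settled} if $Z$ serves it by a walk inside the cone, or if some walk from it first reaches $p$ in a state of $I$. We call $Z$ \emph{$I$-closed} if $(y,q)$ is settled whenever $(y,t)\in Z$ and $q\in\dem(t,\tp(y))$. Unions of $I$-closed sets are $I$-closed. So there is a largest $I$-closed set $Z^d_\kappa(I)$ whose elements have depth at most $d$, and it is finite. Let $\out^d_\kappa(I)$ be the set of states $q$ such that $Z^d_\kappa(I)$ serves $(p,q)$ by a walk that enters the cone at once and does not return to $p$. It is monotone in $d$ and $I$, and empty for $d=0$. For a type $\sigma$, a set $\Lambda$ of branches and $J\subseteq Q$, put
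\[
\goal^d(\sigma,\Lambda,J)=\{q\text{ final}\mid\dem(t(q),\sigma)\subseteq J\}\cup\bigcup_{\kappa'\in\Lambda}\out^d_{\kappa'}(J).
\]

\begin{lemma}\label{lem:out}
We have $q\in\out^{d+1}_\kappa(I)$ iff there is a set $J\subseteq Q$ such that, for $G=\goal^d(\sigma,\ch(\kappa),J)$,
\[
J\subseteq\cl_\kappa(G\cup\pre_{\rho^-}(I))\qquad\text{and}\qquad q\in\pre_\rho(\cl_\kappa(G)).
\]
\end{lemma}
\begin{proof}
Given $J$, let $Z$ consist of the pairs $(x,t)$ with $\dem(t,\sigma)\subseteq J$ and of the sets $Z^d_{\kappa'}(J)$ for $\kappa'\in\ch(\kappa)$. It serves $(x,q')$ inside the cone for all $q'\in\cl_\kappa(G)$. By the first condition, $(x,q')$ is settled for all $q'\in J$. Hence $Z$ is $I$-closed. By the second condition, it serves $(p,q)$ as required.

Conversely, let $Z=Z^{d+1}_\kappa(I)$, and let $J$ be the set of states $q'$ such that $(x,q')$ is settled. The part of $Z$ in each cone attached to $x$ is $J$-closed, and $(x,t)\in Z$ implies $\dem(t,\sigma)\subseteq J$. Cut a walk that settles $(x,q')$ at its visits to $x$. All pieces but the last are loops of branches in $\ch(\kappa)$. The last piece starts in a state of $G$ if the walk stays inside the cone, and in a state of $\pre_{\rho^-}(I)$ otherwise. This gives the first condition. The same argument, applied to the walk that serves $(p,q)$, gives the second. \qed
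\end{proof}

There are $2^{\poly(N)}$ branches, so the table $\out^d$ has $2^{\poly(m)}$ entries. It grows with $d$ and determines $\out^{d+1}$. Hence it is constant from some $d_0\leq2^{\poly(m)}$ on.

For an element $a$ of a frame $F$, let $\Lambda_a$ be the set of branches attached to $a$ in $F^*$, and write $\goal_a(J)$ for $\goal^{d_0}(\tp(a),\Lambda_a,J)$. A \emph{short step} is a step of a walk between elements of $F$, or a move $(a,q)\to(a,q')$ with $(q,q')\in\Lp_\kappa$ and $\kappa\in\Lambda_a$. For a family $\mathbf{J}=(J_a)_{a\in F}$ of sets of states, let $\Phi(\mathbf{J})_a$ be the set of $q$ such that zero or more short steps lead from $(a,q)$ to some $(b,q')$ with $q'\in\goal_b(J_b)$. The operator $\Phi$ is monotone. Let $\mathbf{J}^*$ be its greatest fixpoint.

\begin{lemma}\label{lem:gfp}
There is a finite solution on $F$ iff $\dem(t_0,\tp(a))\subseteq J^*_a$ for all $a\in F$. In that case there is one whose elements and serving walks have depth at most $d_0+e$.
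\end{lemma}
\begin{proof}
Given a finite solution $Z$, let $J_a$ be the set of states $q$ such that $Z$ serves $(a,q)$. The part of $Z$ in a cone attached to $a$ is finite and $J_a$-closed. Cutting serving walks at their visits to $F$ gives $\mathbf{J}\subseteq\Phi(\mathbf{J})$. Thus $\dem(t_0,\tp(a))\subseteq J_a\subseteq J_a^*$.

Conversely, take the pairs $(a,t)$ with $\dem(t,\tp(a))\subseteq J_a^*$ and the sets $Z^{d_0}_\kappa(J^*_a)$ for $\kappa\in\Lambda_a$. Since $\mathbf{J}^*=\Phi(\mathbf{J}^*)$, their union serves $(a,q)$ for all $q\in J_a^*$. It is therefore a solution. Every excursion of a serving walk below depth $d_0$ is a loop, and can be replaced by one that goes at most $e$ levels deeper. \qed
\end{proof}

\subsubsection{Obstructions}
It remains to quantify over all ABoxes. We describe counterexamples by local conditions on a tree frame.

\begin{definition}
An \emph{obstruction} for a task system is a rooted tree frame $F$, with a rank in $\mathbb{Q}$ for each of its facts and a rank $s(a,q)\in\mathbb{Q}\cup\{\infty\}$ for each element and state, such that
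\begin{enumerate}
\item[(O1)] each fact whose name is not in $\Sigma$ follows by a local rule from facts of smaller rank;
\item[(O2)] $s$ does not increase along short steps;
\item[(O3)] if $s(a,q)<\infty$, then $q\notin\goal_a(\{q'\mid s(a,q')\geq s(a,q)\})$;
\item[(O4)] the root $a$ has some $q\in\dem(t_0,\tp(a))$ with $s(a,q)<\infty$.
\end{enumerate}
A setting is \emph{fold-acyclic} if there is no obstruction for $\Sy_\Gamma$.
\end{definition}

\begin{lemma}\label{lem:obs}
There is an obstruction iff there is a consistent $\Sigma$-ABox $\A$ such that $F_\A$ is a tree frame without a finite solution.
\end{lemma}
\begin{proof}
Let $F$ be an obstruction and let $\A$ be the set of its $\Sigma$-facts. By (O1) and the closure of frames under local rules, $F=F_\A$. Suppose that some $q\in J_a^*$ has finite rank, and choose $(a,q)$ with $v=s(a,q)$ minimal. Short steps lead to some $(b,q')$ with $q'\in\goal_b(J_b^*)$, and $s(b,q')\leq v$ by (O2). All states of $J_b^*$ have rank at least $v$ at $b$. As $\goal_b$ is monotone, this contradicts (O3). So by (O4) and Lemma~\ref{lem:gfp}, there is no finite solution.

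Conversely, let $\A$ be as stated. After renaming individuals, no identification occurs, and we can rank the facts of $F_\A$ in their order of derivation. Put $J_a^0=Q$ and $\mathbf{J}^{i+1}=\Phi(\mathbf{J}^i)$. Let $s(a,q)$ be the least $i$ with $q\notin J_a^i$, or $\infty$ if there is none. Each $\mathbf{J}^i$ is closed under predecessors for short steps, which gives (O2). If $s(a,q)=i+1$, then the argument of $\goal_a$ in (O3) is $J_a^i$, and $\goal_a(J_a^i)\subseteq J_a^{i+1}$. This gives (O3). Lemma~\ref{lem:gfp} provides a root for (O4). \qed
\end{proof}

\begin{theorem}\label{thm:complete}
For a \hsriq{} setting, the following are equivalent:
\begin{enumerate}
\item it is fold-acyclic;
\item it is materialisable;
\item it has a weakly acyclic rewriting;
\item it has a rewriting with a finite universal model for every $\Sigma$-ABox.
\end{enumerate}
If $\Gamma$ is full, they hold iff every consistent $\Sigma$-ABox has a finite universal model with $\T$. The rewriting in 3 is computable. For a fixed setting, its Skolem chase takes polynomial time and creates constantly many elements per individual.
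\end{theorem}
\begin{proof}
Lemmas~\ref{lem:tree}, \ref{lem:task} and~\ref{lem:obs} give $1\Leftrightarrow2$, and Lemma~\ref{lem:fold} gives the claim for full $\Gamma$. Weak acyclicity ensures termination \cite{FKMP}, so $3\Rightarrow4$. The $\hat\Gamma$-reduct of a model from 4 is a materialisation, so $4\Rightarrow2$.

For $2\Rightarrow3$, use three layers of rules. The first consists of the local rules and the number restrictions, and computes $F_\A$. The second copies $\Gamma$-facts to $\hat\Gamma$. It also has, for each type $\tau$, an existential rule with body $\tau(x)$ whose head is the $\hat\Gamma$-copy of $D_\tau$ up to depth $d_0+e$, rooted at $x$. Here $d_0$ and $e$ are those of $\Sy_\Gamma$. The third layer consists of the role inclusions over $\hat\Gamma$.

No rule leads from $\hat\Gamma$ back to the body of an existential rule. So the rules are weakly acyclic and have the stated cost. Let $U$ be the $\hat\Gamma$-part of their chase on a consistent ABox. It maps to $\C_\A$, since all rules are sound. It contains $F_\A^*$ up to depth $d_0+e$ and satisfies the role inclusions. Therefore the solution from Lemma~\ref{lem:gfp} yields a $\Gamma$-homomorphism $\C_\A\to U$, as in Lemmas~\ref{lem:task} and~\ref{lem:fold}. Hence $U$ and $\C_\A$ satisfy the same queries. \qed
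\end{proof}

\section{Complexity}\label{sec:cx}

\begin{theorem}\label{thm:complexity}
For full $\Gamma$, fold acyclicity is \Exp-complete for \hshiq{} and 2\Exp-complete for \hsriq{}, even if $\Sigma$ contains all names. For arbitrary settings it is 2\Exp-complete and 3\Exp-complete, respectively.
\end{theorem}

\subsubsection{Upper Bounds}
Types, successors and local rules are determined by $2^{\poly(N)}$ concept satisfiability tests for $\mathcal{ALCQI}b$ TBoxes. Each takes time $2^{\poly(N)}$ \cite{Tob}. The tables $\Lp$ and $\out^{d_0}$ are then computed in time $2^{\poly(m)}$.

A \emph{star} describes a node of a tree frame and its neighbours by their types, their links, and the order type of all their ranks, including which ranks are infinite. There are $2^{\poly(m)}$ stars. The star of a node $a$ determines $\Lambda_a$, and whether (F1)--(F3) and (O1)--(O4) hold at $a$. Consider the automaton on finite trees whose states are the analogous descriptions of single edges, and whose transitions are the valid stars. An obstruction gives an accepting run. Conversely, given a run, we choose rational ranks top-down. This is possible because the order type of each star extends that of its parent edge, and $\mathbb{Q}$ is dense and has no endpoints. So the existence of an obstruction is decidable in time $2^{\poly(m)}$.

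For $\Sy_\Gamma$ we have $m\leq2^{\poly(N)}$. For full $\Gamma$, Lemmas~\ref{lem:tree}, \ref{lem:task} and~\ref{lem:obs} allow us to use $\Sy_{\mathrm{mod}}$ instead, where $m\leq\poly(N)$. This gives all four upper bounds.

\subsubsection{Clocks and Machines}
For the lower bounds we use Horn versions of Kazakov's counters \cite{Kaz}. A \emph{clock of period $L$} is a TBox without existential axioms and without $\bot$ that propagates concept names only forwards along a role $K$. On a $K$-tree with $\cn{Start}$ at the root, it derives $\cn{Tick}$ exactly at the depths divisible by $L$, and $\cn{NoTick}$ exactly at the others.

For $L=2^n$, an $n$-bit counter with one concept name for each value of each bit is a polynomial-size clock in \hshiq{}. In \hsriq{}, put $K_0=K$ and $K_j\circ K_j\sqsubseteq K_{j+1}$, so that $K_n$ spans exactly $2^n$ steps. The $n$-bit counter cuts paths into segments of $2^n$ nodes. Let each segment store a number, one bit per node with the least significant first, starting from zero. Pass the carry along $K$, and send each incremented bit to the next segment along $K_n$. This gives a polynomial-size clock of period $2^n\cdot2^{2^n}$.

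We reduce from acceptance by alternating Turing machines with space $L$. For the two periods above, this is 2\Exp-hard and 3\Exp-hard \cite{CKS}. Configurations are words ${\triangleright}\cdots{\triangleleft}$ of length $L$, each has two successors, and the initial one is not accepting. An inner cell of the $i$-th successor is a function $f_i(c_1,c_2,c_3)$ of three consecutive cells.

\subsubsection{Lower Bounds for Full $\Gamma$}
We reduce from unsatisfiability of a concept name $A_0$ with respect to a TBox $\T_0$. For \hshiq{} this is \Exp-hard \cite{BBL}. For \hsriq{} it is 2\Exp-hard by the following standard encoding (cf.\ \cite{ORS}), with $L=2^n$. Let $A_0$ start the clock and generate the tree of all configurations. Cells are joined by a role $S$, and the last cell has an $E_i$-neighbour that starts the $i$-th successor, where $S,E_1,E_2\sqsubseteq K$. The counter is used to place the markers and the initial configuration, and a name $M_i$ is spread over each $i$-th successor. Contents are determined by the axioms $\exists S^-.c_1\sqcap c_2\sqcap\exists S.c_3\sqsubseteq\forall K_n.W_{c_1c_2c_3}$ and $W_{c_1c_2c_3}\sqcap M_i\sqsubseteq f_i(c_1,c_2,c_3)$. Horn axioms propagate acceptance through configurations and back along the roles $E_i$. Acceptance is declared disjoint from $A_0$.

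Given $\T_0$ and $A_0$, obtain $\T$ by replacing $\bot$ with a fresh name $B_0$ and adding
\begin{gather*}
\top\sqsubseteq\exists P.A_0,\qquad B_0\sqsubseteq\exists V.\top,\qquad V^-\sqsubseteq V,\\
V\sqsubseteq R,\qquad B_0\sqsubseteq\forall R.B_0,\qquad B_0\sqsubseteq\forall R^-.B_0,\qquad B_0\sqsubseteq A,
\end{gather*}
where $P$ and $V$ are fresh, $R$ ranges over the role names other than $V$, and $A$ over the concept names other than $\bot$.

Suppose $A_0$ is unsatisfiable. In a model of $\T$, a connected component without $B_0$ would be a model of $\T_0$ with an element in $A_0$. So all elements are in $B_0$, and hence in every concept name but $\bot$. A $V$-edge carries all roles in both directions. Thus the individuals, with one $V$-neighbour each, form a finite closed set in every $\C_\A$.

Suppose $A_0$ is satisfiable. Take a sequence of disjoint copies of a model of $\T_0$ in which $A_0$ is non-empty. Give each element a $P$-edge to an $A_0$-element of the next copy, and leave $B_0$ and $V$ empty. This is a model of $\langle\T,\{\top(a)\}\rangle$ without $P$-cycles. Every finite model has a $P$-cycle, so none is universal.

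\subsubsection{Lower Bounds with Hidden Concept Names}
Now the ABox encodes the computation, and folding detects errors in it. Let $L$ be the period of the clock available in the logic. Let $\Gamma$ consist of the role names. Let $\Sigma$ consist of $\top$, a role $S$, and \emph{labels} $(i,u,c)$ with $i\in\{0,1,2\}$. Here $c$ is the content of a cell, and $u$ is its claimed content in the preceding configuration.

A \emph{candidate} is a finite labelled $S$-tree made of \emph{blocks}, which are paths whose $c$-components spell configurations of any length. The first block, and no other, has $i=0$. It spells the initial configuration, padded with blanks. In every other block, $i$ is constant, $u=c$ on the markers, and each inner $c$ is the value of $f_i$ on the three $u$-components around it. A universal block is followed by one block for each $i\in\{1,2\}$, an existential block by one block, and an accepting block by none.

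A \emph{defect} is a pair of nodes $(x,y)$ such that $y$ is $L$ steps below $x$ and $u(y)\neq c(x)$. The machine accepts iff some candidate has no defect and has $c={\triangleright}$ exactly at the depths divisible by $L$.

Candidates are recognised by a tree automaton of polynomial size. Its transitions give Horn axioms that derive $\cn{Ok}(a)$ iff some candidate maps to the ABox with its root at $a$. Add the clock. Declare the labels with $c={\triangleright}$ disjoint from $\cn{NoTick}$, and the other labels disjoint from $\cn{Tick}$. Finally, add the normal forms of the following axioms, for all cell contents $z$:
\begin{gather*}
S\sqsubseteq T,\quad T\circ T\sqsubseteq T,\quad S\sqsubseteq G_z\sqsubseteq K,\quad V^-\sqsubseteq V,\quad V\sqsubseteq S,\quad V\sqsubseteq H_z,\quad V\sqsubseteq P,\\
\cn{Ok}\sqsubseteq\cn{Start}\sqcap\exists T.\cn{Test},\qquad \cn{Test}\sqsubseteq\cn{Start}\sqcap\exists G_z.B_z,\\
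B_z\sqcap\cn{NoTick}\sqsubseteq\exists S.B_z,\qquad B_z\sqcap\cn{Tick}\sqsubseteq\exists H_z.\cn{Inf},\\
\cn{Inf}\sqsubseteq\exists P.\cn{Inf},\qquad\cn{Sink}\sqsubseteq\exists V.\cn{Sink},\\
(i,u,c)\sqsubseteq\exists G_z.\cn{Sink}\ \text{ if }z\neq c,\qquad (i,u,c)\sqsubseteq\exists H_z.\cn{Sink}\ \text{ if }z\neq u.
\end{gather*}
We test Lemma~\ref{lem:fold}(b) on the Skolem chase. Its anonymous part consists of \emph{sinks}, which are infinite symmetric $V$-paths, and of a \emph{test node} for each individual in $\cn{Ok}$. Each test node starts, for each $z$, a \emph{$z$-probe}, which is a path labelled $G_zS^{L-1}H_zPPP\cdots$. A sink folds onto its first edge. So does the remainder of any probe that is mapped into it.

Suppose the machine rejects, and let $\cn{Ok}(a)$ hold for a consistent ABox. The candidate at $a$ has $c={\triangleright}$ exactly at the depths divisible by $L$, because of the disjointness axioms. So it has a defect $(x,y)$. Here $x$ is not the root, since $u=c={\triangleright}$ at depth $L$. Map the test node of $a$ to the image of $x$. For $z\neq c(x)$, map the $z$-probe into a sink attached there by $G_z$. For $z=c(x)$, map it along the image of the path to $y$ and then into a sink attached by $H_z$. Doing this for every such $a$, and folding the sinks, gives a finite image.

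Suppose the machine accepts, and take an accepting computation as the ABox. It is consistent, and only the root is in $\cn{Ok}$. An endomorphism maps the test node to a $T$-neighbour of the root, that is, to itself or to an individual $x$. In the first case it fixes the probes, so its image is infinite. In the second case let $z=c(x)$. Then $x$ has no $G_z$-edge to a sink, so the $z$-probe must follow $L$ edges of the ABox to some $y$. But $u(y)=z$, so $y$ has no $H_z$-edge. Hence the second case is impossible, and the setting is not materialisable. This completes the proof of Theorem~\ref{thm:complexity}. \qed

\section{TBoxes with Disjunction}\label{sec:disj}

In this section, a \emph{\sriq{} TBox} may also contain axioms $A_1\sqcap\dots\sqcap A_n\sqsubseteq B_1\sqcup\dots\sqcup B_l$ and $A\sqsubseteq{\leq}n\,R.B$ with $R$ simple. ABoxes and homomorphisms range over all names. We define $\T'$ and $M^\circ$ as before. A \emph{finite universal model set} is a finite set of finite models such that every model receives a homomorphism from one of them. This is what a terminating disjunctive chase computes \cite{DNR}.

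\begin{theorem}\label{thm:disj}
It is decidable whether a \sriq{} TBox has a finite universal model set for every ABox.
\end{theorem}

\begin{lemma}\label{lem:compact}
$\langle\T,\A\rangle$ has a finite universal model set iff each of its models receives a homomorphism with a finite image from one of its models.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, read the structures induced by these finite images as CQs. Every model satisfies one of them. By compactness, finitely many of them, say $Y_1,\dots,Y_r$, already have this property. Choose such a list with $r$ minimal, so that no $Y_j$ maps to another $Y_i$. Let $M_i$ be a model that maps to $Y_i$. Some $Y_j$ maps to $M_i$, and then $j=i$. So $M_i$ has an endomorphism with a finite image. As in Lemma~\ref{lem:fold}, it has a finite closed set. This set induces a finite model $U_i$ that maps to $Y_i$, and $\{U_1,\dots,U_r\}$ is as required. \qed
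\end{proof}

Let $M\models\T$, and let $p$ and $y$ be distinct neighbours in $M^\circ$. A \emph{patch} for $(p,y)$ is a tree-shaped interpretation whose root $p'$ has a single child $y'$, such that
\begin{itemize}
\item $p'$ and $y'$ have the same concept names and link as $p$ and $y$;
\item all axioms of $\T'$ hold, except possibly existential axioms at $p'$;
\item some homomorphism to $M^\circ$ with a finite image maps $(p',y')$ to $(p,y)$.
\end{itemize}

\begin{lemma}\label{lem:patch}
$\T$ has a finite universal model set for every ABox iff all pairs of distinct neighbours in all models of $\T$ have patches.
\end{lemma}
\begin{proof}
Assume the former, and let $(p,y)$ be such a pair in $M$. Choose a finite subset of $M$ that contains $p$, $y$ and a witnessing path for each name $X_q$ at these two elements. Let $\A$ consist of the facts of $M$ on this subset. Some finite model $U$ of $\langle\T,\A\rangle$ maps to $M$. The concept names and the link of $p$ and $y$ are the same in $U^\circ$ as in $M^\circ$: the ABox gives one inclusion and the homomorphism the other. Unravel $U^\circ$ from the edge $(p,y)$, giving each non-root node one child for each neighbour other than the one it came from. The result is a patch.

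Conversely, let $M$ be a model of $\langle\T,\A\rangle$, and let $F$ be the restriction of $M^\circ$ to the individuals. For each $a\in F$, choose finitely many neighbours $y\notin F$ that witness the existential axioms not yet satisfied at $a$. For each of them attach one patch for $(a,y)$, identifying its root with $a$. In the resulting interpretation $W$, the neighbours of $a$ correspond injectively to neighbours in $M^\circ$ with the same concept names and links. Hence $W\models\T'$. Then $W^+$ is a model that maps to $M$ with a finite image, and Lemma~\ref{lem:compact} applies. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:disj}]
Suppose $(p,y)$ has no patch in $M$. For each element of $M^\circ$, select a witness for each applicable existential axiom, and its predecessor, if any, on a shortest witnessing path for each of its names $X_q$. Unravel $M^\circ$ from $p$ without backtracking, along the selected neighbours and the edge $(p,y)$. This gives a tree $W\models\T'$ whose degree is bounded in terms of $\T'$. The witnessing paths lift to $W$, and $W^+$ maps to $M$. So the copy of $(p,y)$ at the root has the same concept names and link in $(W^+)^\circ$ as $(p,y)$ has in $M^\circ$. It has no patch in $W^+$, since that would also be a patch for $(p,y)$. By Lemma~\ref{lem:patch}, it therefore suffices to decide whether some tree $W\models\T'$ of this degree has an edge at the root without a patch in $W^+$.

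This is expressible in monadic second-order logic (MSO). The facts of $(W^+)^\circ$ are defined by automata along paths, so they are MSO-definable in $W$. A patch can be pruned to one child per node and existential axiom. Describe each edge of a patch by a triple $\kappa=(\tau,\rho,\sigma)$, giving the concept names of the parent, the link, and the concept names of the child. A patch for $(p,y)$ exists iff there are \emph{finite} sets $Y_\kappa$ of nodes of $W$ with two properties. First, $y\in Y_{\kappa_0}$, where $\kappa_0$ is the triple of $(p,y)$. Second, each $x\in Y_{(\tau,\rho,\sigma)}$ satisfies $\sigma\subseteq\tp(x)$, and there are triples $\kappa_i=(\sigma,\rho_i,\sigma_i)$, at most one per existential axiom, and nodes $x_i\in Y_{\kappa_i}$ such that
\begin{itemize}
\item $\rho_i\subseteq\lk(x,x_i)$ for all $i$, and
\item a node with parent edge $(\tau,\rho,\sigma)$ and child edges $\kappa_i$ satisfies all axioms of $\T'$.
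\end{itemize}
Here $\tp$ and $\lk$ refer to $(W^+)^\circ$. A patch gives such sets through its homomorphism, and such sets give a patch top-down. Finiteness is MSO-definable on trees of bounded degree, and satisfiability of MSO on these trees is decidable by Rabin's theorem \cite{Rab}. \qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:end}

The search for more general acyclicity notions for \hsriq{} has a decidable end point. Fold acyclicity accepts exactly the TBoxes for which query answering by finite materialisation is possible. With all names visible it is as hard as satisfiability, and each TBox that it accepts can be compiled for an ordinary chase engine.

We have not implemented the test. As given, it builds exponentially large tables, so in practice it would follow cheaper checks such as $\mathrm{RCA}_n$. Our proofs do not cover nominals or role names hidden from queries, and we do not know the exact complexity of the problem in Theorem~\ref{thm:disj}.

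\end{document}
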